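\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fK}{\mathfrak K}
\newcommand{\hs}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
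\DeclareMathOperator{\End}{End}

\title{Charge fluctuations in a random quantum circuit converge to a noncommutative Ornstein--Uhlenbeck process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that all out-of-time-order moments of the density fluctuation field of a charge-conserving Haar random circuit converge under diffusive scaling, at every fixed qudit dimension $q\ge2$. The limiting fields at distinct times do not commute, and we compute the norm of their commutator.
\end{abstract}

\section{Introduction}

This paper identifies the diffusive scaling limit of the density fluctuations of a charge-conserving random quantum circuit, regarded as a family of operators. Formally, the Fourier modes of the limit solve
\begin{equation}\label{e:formal}
 d\xi_k=-\lambda_k\xi_k\,dT+\sqrt{2\chi\lambda_k}\,dS_k,
 \qquad dS_k\,X\,dS_l=\one_{\{k=l\}}\,E_T[X]\,dT .
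\end{equation}
Here $\lambda_k=2\pi^2k^2$, $\chi$ is the compressibility, $X$ is any polynomial in the field up to time $T$, and $E_T$ is the conditional expectation onto the commutative algebra generated by the field \emph{at} time $T$. Classical Brownian motions would have $X$ in place of $E_T[X]$, and free Brownian motions would have the trace of $X$ \cite{BS}. Definition~\ref{d:limit} gives \eqref{e:formal} a precise meaning.

For classical lattice gases, equilibrium density fluctuations converge to an Ornstein--Uhlenbeck process \cite[Chapter 11]{KL}. There is theoretical and experimental evidence that the same fluctuating hydrodynamics governs the counting statistics of charge in chaotic quantum systems \cite{MDGV,Wie}. Such statistics involve only time-ordered products. In a quantum system the densities at different times do not commute, and their joint distribution consists of the moments taken in every order. Whether hydrodynamics extends to these out-of-time-order moments was raised as an open question in \cite{HLR}. It is part of the wider question, reviewed in \cite{Ber}, of whether fluctuating hydrodynamics has a quantum version, and of what its noise should be.

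The closest earlier works are those of Khemani, Vishwanath and Huse \cite{KVH} and of Rakovszky, Pollmann and von Keyserlingk \cite{RPK}. They introduced charge-conserving random circuits and predicted hydrodynamic tails for four-point out-of-time-order correlators. In the picture of \cite{KVH}, the conserved part of an operator slowly emits a non-conserved part, which scrambles and then acts as a bath. This picture rests on computations at infinite qudit dimension, on physical arguments and on numerics. Effective field theories for such correlators have been proposed recently \cite{MWPD,BJMM}. On the rigorous side, quantum central limit theorems \cite{GVV,Mat} describe fluctuation fields at fixed microscopic times. Results on unitary designs \cite{HFCL,Yad} concern the time after which the whole circuit resembles a global random unitary, a regime associated with free independence \cite{FKP}. We know of no earlier limit theorem for out-of-time-order moments at finite diffusive times in an interacting system of fixed local dimension.

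We answer the question, for equilibrium fluctuations and moments of every order, in the circuit of \cite{KVH} with gates applied at Poisson times. One-particle duality gives a linear equation with martingale forcing, and the difficulty lies in the bracket of the martingale. This scheme is familiar from classical particle systems, see for instance \cite{BG,CST}. In our setting a past operator $X$ stands \emph{between} the two increments of the bracket. We evaluate such brackets by running the entropy method of \cite{GPV} on the space of operators. This proves a form of the picture of \cite{KVH} at fixed $q$.

\subsection{The circuit and the main results}

\begin{definition}\label{d:model}
Fix an integer $q\ge2$. Each site $x\in\Z/N\Z$ carries the space $\cH_x=\mathbb C^2\otimes\mathbb C^q$, and $\cH=\bigotimes_x\cH_x$. Let $\pi_a=|a\rangle\langle a|\otimes1$ for $a\in\{0,1\}$. The charge $n_x$ is $\pi_1$ acting at $x$. For a bond $b=\{x,x+1\}$, let $Q^b_0,Q^b_1,Q^b_2$ be the spectral projections of $n_x+n_{x+1}$. The unitaries of $\cH_x\otimes\cH_{x+1}$ that commute with them form a group $\cG_b\cong U(q^2)\times U(2q^2)\times U(q^2)$. The bonds carry independent Poisson clocks of rate one. We set $U_0=1$, and when $b$ rings at time $t$ we set $U_t=VU_{t-}$, with $V$ an independent Haar element of $\cG_b$.
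\end{definition}

We work in the subspace $\cH^K$ of total charge $K=K_N$, where $K/N\to\rho\in(0,1)$, and put $\chi=\rho(1-\rho)$. Let $\tau$ be the normalized trace on $\fA=\End(\cH^K)$ and $\|X\|_p=\tau(|X|^p)^{1/p}$. The symbol $\E$ denotes the average over the circuit. For a function $\varphi$ on $\mathbb R/\Z$ with mean zero, the fluctuation field is
\[
 \Xi_T(\varphi)=\frac1{\sqrt N}\sum_x\varphi(x/N)\Big(U_{N^2T}^*\,n_x\,U_{N^2T}-\frac KN\Big)\in\fA .
\]
Let $e_k(z)=\sqrt2\cos(2\pi kz)$ and $e_{-k}(z)=\sqrt2\sin(2\pi kz)$ for $k\ge1$, and write $\xi_k(T)=\Xi_T(e_k)$.

A \emph{word} is a sequence $w=(k_1,T_1)\cdots(k_n,T_n)$ of letters, with $k_i\in\Z\setminus\{0\}$ and $T_i\ge0$ in any order. It stands for the operator
\[
 \xi[w]=\xi_{k_1}(T_1)\cdots\xi_{k_n}(T_n).
\]
The \emph{stopped word} $w^s$ has $T_i\wedge s$ in place of $T_i$, and $A_s=\{i:T_i>s\}$ is the set of letters still active at time $s$. We write $w_{<i}$, $w_{ij}$ and $w_{>j}$ for the subwords strictly before $i$, strictly between $i$ and $j$, and strictly after $j$.

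Let $\gamma$ denote the expectation under which the variables $y_k$, $k\ne0$, are independent $\mathcal N(0,\chi)$. Let $\cL=\sum_k\lambda_k(\chi\partial_k^2-y_k\partial_k)$, acting on polynomials in $y$. The next definition describes the conditional expectation $E_S$ of a word as such a polynomial.

\begin{definition}\label{d:limit}
For a word $w$ of length $n$ and $S\ge\max_iT_i$, define a polynomial $F_S(w)$ of degree at most $n$ in $y_{k_1},\dots,y_{k_n}$, by induction on $n$. The empty word gives $1$. Otherwise $F_S(w)=f_S$, where $f_0=y_{k_1}\cdots y_{k_n}$ and
\begin{align}
 \partial_sf_s&=\Big(\cL-\sum_{i\in A_s}\lambda_{k_i}\Big)f_s+\sigma_s,\label{e:ode}\\
 \sigma_s&=\sum_{i\in A_s}2\lambda_{k_i}(y_{k_i}-\chi\partial_{k_i})\big(F_s(w^s_{<i})F_s(w^s_{>i})\big)
 +\sum_{\substack{i<j\text{ in }A_s\\k_i=k_j}}2\chi\lambda_{k_i}F_s\big(w^s_{<i}\,F_s(w^s_{ij})\,w^s_{>j}\big).\notag
\end{align}
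In the last term the inner polynomial is read as a linear combination of words, with $y_k$ standing for $(k,s)$ and each monomial written in increasing order of $k$, and $F_s$ is extended linearly. Finally, set $m(w)=\gamma(F_S(w))$.
\end{definition}

Only words shorter than $w$ occur in $\sigma_s$, so \eqref{e:ode} is a linear equation in finite dimension with a known source. By induction, $F_S(w)$ is jointly continuous in $S$ and the times $T_i$, and $\sigma_s$ is piecewise continuous. Note that $f_s=F_s(w^s)$. Since $\gamma$ annihilates the ranges of $\cL$ and of $y_k-\chi\partial_k$, the number $m(w)$ does not depend on $S$, and
\begin{equation}\label{e:mom}
 \frac{d}{ds}m(w^s)=-\sum_{i\in A_s}\lambda_{k_i}\,m(w^s)
 +\sum_{\substack{i<j\text{ in }A_s\\k_i=k_j}}2\chi\lambda_{k_i}\,m\big(w^s_{<i}\,F_s(w^s_{ij})\,w^s_{>j}\big).
\end{equation}
This is It\^o's formula for \eqref{e:formal}. Its nested form is that of an operator-valued semicircular system \cite{Spe}, here taken over an algebra that moves with time.

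Our main result holds for a typical circuit, and the limit does not depend on $q$.

\begin{theorem}\label{t:main}
For every $q\ge2$, every word $w$ and every $p<\infty$,
\[
 \lim_{N\to\infty}\E\,\big|\tau(\xi[w])-m(w)\big|^p=0 .
\]
\end{theorem}

The limit is classical along a single forward and backward time contour, but not beyond it.

\begin{theorem}\label{t:comm}
\begin{enumerate}
\item[(a)] If $T_1\le\dots\le T_r\ge\dots\ge T_n$ for some $r$, then $m(w)$ is the expectation of $\prod_iy_{k_i}(T_i)$, where the $y_k(\cdot)$ are independent stationary Ornstein--Uhlenbeck processes with joint generator $\cL$.
\item[(b)] Let $\varphi,\psi$ be real trigonometric polynomials with mean zero, and let $P_r=e^{r\partial_z^2/2}$. Then, in probability,
\begin{equation}\label{e:comm}
 \big\|\,[\Xi_T(\varphi),\Xi_0(\psi)]\,\big\|_2^2\;\longrightarrow\;
 2\chi^2\iint_{\substack{r,s\ge0\\r+s\le T}}\|\partial_zP_r\varphi\|_{L^2}^2\,\|\partial_zP_s\psi\|_{L^2}^2\,dr\,ds .
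\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
For $\varphi=\psi=e_k$ the limit in \eqref{e:comm} equals $2\chi^2\big(1-(1+2\lambda_kT)e^{-2\lambda_kT}\big)$. It increases from $0$, the value for commuting variables, to $2\chi^2$, the value for free ones. Expanding a fourth power and using (a), one also finds that the fourth cumulant of $\Xi_T(\varphi)+\Xi_0(\psi)$ tends to minus the right side of \eqref{e:comm}. In particular the charge transfer operator $\Xi_T(\varphi)-\Xi_0(\varphi)$ is not asymptotically Gaussian for any $T>0$ and $\varphi\ne0$.
\end{remark}

\subsection{Proof of Theorems \ref{t:main} and \ref{t:comm}}

Let $\cD\subset\fA$ be the algebra of functions of the charges $(n_x)$. With the trace $\tau$, it is the algebra of functions on $\Omega=\{\eta\in\{0,1\}^N:\sum_x\eta_x=K\}$ with the uniform measure. Let $\Pi$ be the orthogonal projection of $\fA$ onto $\cD$. Let $\Pi_R$ be the orthogonal projection onto the polynomials of degree at most $R$ in $\xi_k(0)$, $0<|k|\le R$. For $b=\{x,x+1\}$ and a Haar element $V$ of $\cG_b$, put
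\begin{equation}\label{e:J}
 j_b=\tfrac12(n_x-n_{x+1}),\qquad J_b=V^*j_bV-j_b,\qquad \Gamma_bX=\E_V[J_bXJ_b].
\end{equation}
The map $\Gamma_b$ is the microscopic bracket with $X$ inserted. For $X\in\fA$ write $X_t=U_tXU_t^*$. Constants $C$ may depend on $q$, $\rho$ and the words and time intervals under consideration, but never on $N$.

Section~\ref{s:rep} proves two estimates for arbitrary operators. The first says that the bracket sees only the conserved part of an operator.

\begin{proposition}\label{p:scr}
For all deterministic $X,Y\in\fA$ and every bond $b$,
\[
 \int_0^1\Big|\E\,\tau\Big(Y_{N^2s}\big(\Gamma_bX_{N^2s}-\tfrac12Q_1^b\,\Pi X_{N^2s}\big)\Big)\Big|\,ds\le\frac C{\sqrt N}\|X\|_2\|Y\|_2 .
\]
\end{proposition}

The second says that the conserved part is a function of the slow modes.

\begin{proposition}\label{p:reg}
Let $\varepsilon_{N,R}=\sup_{\|X\|_2\le1}\int_0^1\E\,\|(\Pi-\Pi_R)X_{N^2s}\|_2^2\,ds$. Then
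\[
 \lim_{R\to\infty}\limsup_{N\to\infty}\varepsilon_{N,R}=0 .
\]
\end{proposition}

From these we deduce the following in Section~\ref{s:lim}. The operators $\xi_k(S)$ commute for fixed $S$, so $G(\xi(S))$ is defined for any polynomial $G$.

\begin{proposition}\label{p:lim}
For every word $w$, every $S\ge\max_iT_i$ and every polynomial $G$,
\[
 \tau\big(\xi[w]\,G(\xi(S))\big)\longrightarrow\gamma\big(F_S(w)\,G\big)\quad\text{in probability.}
\]
\end{proposition}

The left side is bounded by a deterministic constant, see \eqref{e:Lp}. Taking $G=1$ therefore proves Theorem~\ref{t:main}.

\begin{proof}[Proof of Theorem~\ref{t:comm}]
(a) For such a word, $A_s$ is a set of consecutive indices. Thus for $i<j$ in $A_s$, all letters of $w^s_{ij}$ have time $s$. By Proposition~\ref{p:lim} and the central limit theorem recalled in Section~\ref{s:micro}, $F_s(w^s_{ij})$ is the monomial formed by these letters. Their order does not affect $m$, because the corresponding operators commute. So the last word in \eqref{e:mom} may be replaced by $w^s$ with the letters $i$ and $j$ deleted, which again satisfies the hypothesis of (a). It\^o's formula gives the same recursion and the same initial value for the Ornstein--Uhlenbeck moments. The claim follows by induction on $n$.

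(b) For self-adjoint $A,B$ we have $\|[A,B]\|_2^2=2\tau(A^2B^2)-2\tau(ABAB)$. Consider
\[
 D(s)=m\big((k,s)(k',s)(l,0)(l',0)\big)-m\big((k,s)(l,0)(k',s)(l',0)\big),
\]
so that $D(0)=0$. Equation \eqref{e:ode} gives $F_s((l,0))=e^{-\lambda_ls}y_l$, and (a) gives $m((l,s)(l',0))=\chi e^{-\lambda_ls}\one_{\{l=l'\}}$. Hence \eqref{e:mom} reads
\[
 D'(s)=-(\lambda_k+\lambda_{k'})D(s)+2\chi^2\lambda_k\big(1-e^{-2\lambda_ls}\big)\one_{\{k=k',\,l=l'\}} .
\]
Therefore $D(T)=\chi^2\one_{\{k=k',\,l=l'\}}\iint_{r+s\le T}4\lambda_k\lambda_le^{-2\lambda_kr-2\lambda_ls}\,dr\,ds$. Now expand $\varphi=\sum_k\varphi_ke_k$ and likewise $\psi$, and use $\|\partial_zP_r\varphi\|_{L^2}^2=\sum_k2\lambda_ke^{-2\lambda_kr}\varphi_k^2$.
\end{proof}

\subsection{Outline}

Section~\ref{s:micro} derives the microscopic version of \eqref{e:formal}. Section~\ref{s:rep} contains the main work, an entropy and spectral gap analysis of two replicas of the circuit. In Section~\ref{s:lim} we evaluate the bracket and identify all moments by induction on the length of the word; two replicas suffice at every order. Section~\ref{s:rem} discusses the scope of the method.

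\section{The microscopic equation}\label{s:micro}

We use the central limit theorem for sampling without replacement, in its moment form \cite{WW}. For Riemann integrable $\varphi_1,\dots,\varphi_r$ with mean zero, the joint moments of the $\Xi_0(\varphi_i)$ under $\tau$ converge to those of centered Gaussian variables with covariance $\chi\int\varphi_i\varphi_j$. We call this the \emph{static CLT}. Unitary conjugation preserves the norms $\|\cdot\|_p$, so H\"older's inequality gives the deterministic bound
\begin{equation}\label{e:Lp}
 \|\xi[w]\|_p\le C_p\qquad(p<\infty),
\end{equation}
uniformly in the times of the letters.

For $b=\{x,x+1\}$ let $\nabla_be=N\big(e(x/N)-e((x+1)/N)\big)$, and set
\[
 \lambda_k^N=N^2\big(1-\cos(2\pi k/N)\big),\qquad
 \Gamma_{kl}=\frac1N\sum_b\nabla_be_k\,\nabla_be_l\,\Gamma_b .
\]
For a linear map $\Phi$ on $\fA$, write $\Phi^sX=U^*\Phi(UXU^*)U$ with $U=U_{N^2s}$. We take $N$ larger than twice every mode $|k|$ in use.

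\begin{proposition}\label{p:micro}
\begin{enumerate}
\item[(a)] The process $\xi_k(T)+\lambda_k^N\int_0^T\xi_k(s)\,ds$ is an $\fA$-valued martingale.
\item[(b)] For every word $w$ and every $S\ge0$, up to an error tending to zero in mean square,
\begin{multline}\label{e:ito}
 \tau(\xi[w^S])-\tau(\xi[w^0])
 =-\int_0^S\sum_{i\in A_s}\lambda_{k_i}\tau(\xi[w^s])\,ds\\
 +\int_0^S\sum_{i<j\text{ in }A_s}\tau\Big(\xi[w^s_{>j}w^s_{<i}]\;\Gamma^s_{k_ik_j}\xi[w^s_{ij}]\Big)\,ds .
\end{multline}
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A gate on $b=\{x,x+1\}$ commutes with $n_x+n_{x+1}$ and with the other charges. It therefore changes $\xi_k$ by
\begin{equation}\label{e:jump}
 N^{-3/2}\,\nabla_be_k\;U^*J_bU,
\end{equation}
where $U$ is the circuit just before the gate. Since $\Tr(Q^b_mj_b)=0$ for each $m$, we have $\E_V[V^*j_bV]=0$ and $\E_VJ_b=-j_b$. Each bond rings at rate $N^2$ in the variable $T$, and summation by parts gives the drift $-\lambda_k^N\xi_k$.

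(b) At a gate, the jump of $\xi[w^s]$ is a sum over nonempty subsets of $A_s$, the letters in the subset being replaced by their jumps \eqref{e:jump}. By (a) and $\lambda^N_k\to\lambda_k$, the singletons contribute the first integral in \eqref{e:ito} to the compensator of the trace. The pairs contribute the second. The total rate of gates is $N^3$ and $\|J_b\|_\infty\le1$, so by \eqref{e:Lp} the larger subsets contribute $O(N^3N^{-9/2})$.

It remains to bound the martingale. The jump of the trace at a gate on $b$ is
\[
 N^{-3/2}\sum_{i\in A_s}\nabla_be_{k_i}\,\tau(J_bY_i)+O(N^{-3}),\qquad Y_i=U\xi[w^s_{>i}w^s_{<i}]U^* .
\]
Choose a gate for each bond. If $b$ and $b'$ are disjoint then $\tau(J_bJ_{b'})=0$, because $J_{b'}$ commutes with $\cG_b$ and the average of $J_b$ under conjugation by $\cG_b$ vanishes. Splitting the bonds into three families of disjoint bonds, Bessel's inequality gives $\sum_b|\tau(J_bY_i)|^2\le3\|Y_i\|_2^2\le C$. The predictable quadratic variation of the martingale is thus at most $CSN^2(N^{-3}+N\cdot N^{-6})$, which tends to zero.
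\end{proof}

\begin{corollary}\label{c:cont}
For every word $w$, we have $\E\,\|\xi[w^s]-\xi[w^{s'}]\|_2\le C|s-s'|^{1/6}$.
\end{corollary}

\begin{proof}
Let $Z=\xi_k(T)-\xi_k(T')$. By part (a), $\E\|Z\|_2^2=2\|\xi_k(0)\|_2^2\,(1-e^{-\lambda_k^N|T-T'|})\le C|T-T'|$. Since $\|Z\|_4\le\|Z\|_2^{1/3}\|Z\|_8^{2/3}$, we get $\E\|Z\|_4\le C|T-T'|^{1/6}$. Change the letters one at a time, using H\"older's inequality and \eqref{e:Lp}.
\end{proof}

\section{Two replicas, proof of Propositions \ref{p:scr} and \ref{p:reg}}\label{s:rep}

To use the tensor structure we view $\fA$ inside $\fK=\End(\cH)=\bigotimes_x\End(\cH_x)$. We give $\fK$ the Hilbert--Schmidt inner product, normalized to equal $\tau(Y^*X)$ on $\fA$. The map $\Pi$ extends to $\fK$ as $\bigotimes_x\Pi_x$, where $\Pi_x$ projects onto the span of $\pi_0$ and $\pi_1$. The map $\Gamma_b$ extends by \eqref{e:J}, and $Q_1^b$ acts on $\fK$ by left multiplication. All three are contractions.

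For $M,M'\in\End(\fK)$ let $\langle M,M'\rangle=\Tr(M^*M')$, with norm $\hs M$. Products such as $\Pi M$ are compositions of maps on $\fK$. Let $\mathsf R_VX=VXV^*$, and define
\[
 \Theta_bM=\E_V[\mathsf R_VM\mathsf R_V^*],\qquad d_b(M)=\hs{M-\Theta_bM},\qquad\cE(M)=\sum_bd_b(M)^2,
\]
with $V$ Haar in $\cG_b$. Then $\Theta_b$ is the orthogonal projection onto the commutant of $\{\mathsf R_V:V\in\cG_b\}$. For $X\in\fA$ with $\|X\|_2=1$, consider
\begin{equation}\label{e:omega}
 \omega_t=\E\,|X_t\rangle\langle X_t|,\qquad\text{which solves}\qquad\partial_t\omega_t=\sum_b(\Theta_b-1)\omega_t .
\end{equation}
This is a density matrix on $\fK$, and $\E\langle X_t,\Phi X_t\rangle=\Tr(\omega_t\Phi)$ for every $\Phi\in\End(\fK)$.

\subsection{Local equilibrium}

On a bond $b$, let $u_{mm'}=|Q^b_m\rangle\langle Q^b_{m'}|$ and let $v_{mm'}$ be the map $X\mapsto Q^b_mXQ^b_{m'}$. These are the two ways of pairing the replicas, as in \cite{RPK}.

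\begin{lemma}\label{l:schur}
Every element of the range of $\Theta_b$ has the form
\begin{equation}\label{e:schur}
 \sum_{m,m'}u_{mm'}\otimes B_{mm'}+\sum_{m,m'}v_{mm'}\otimes C_{mm'},
\end{equation}
where $B_{mm'}$ and $C_{mm'}$ act on the sites outside $b$.
\end{lemma}

\begin{proof}
Under conjugation by $\cG_b$, the space $\End(\cH_x\otimes\cH_{x+1})$ splits into the span of the $Q^b_m$, the traceless parts of the three diagonal blocks, and the six off-diagonal blocks. The action on the first summand is trivial. The other nine are irreducible, nontrivial and pairwise inequivalent. The claim follows from Schur's lemma.
\end{proof}

On a single site, let $\cV_+$ be the span of the four maps $|\pi_a\rangle\langle\pi_{a'}|$, and $\cV_-$ the span of the four maps $X\mapsto\pi_cX\pi_{c'}$. Both families are orthogonal. After normalization their mutual inner products are $q^{-1}\one_{\{a=a'=c=c'\}}$. Moreover, composition with $\Pi_x$ on the left fixes $\cV_+$ and has norm $1/q$ on $\cV_-$.

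By an interval we mean a path of at least two consecutive sites, possibly covering the whole ring. For an interval $I$, let $\cV_\pm^I\subset\End(\fK)$ be the tensor product of $\cV_\pm$ on the sites of $I$ with the full space on the other sites. Put $\cW^I=\cV_+^I+\cV_-^I$. Denote by $O_I^\pm$ and $O_I$ the orthogonal projections onto these spaces. The single-site computations give
\begin{equation}\label{e:angle}
 \|O_I^+O_I^-\|=q^{-|I|},\qquad\hs{\Pi M}\le q^{-|I|}\hs M\quad\text{for }M\in\cV_-^I .
\end{equation}
Hence each $M\in\cW^I$ has a unique decomposition $M=M^++M^-$ with $M^\pm\in\cV^I_\pm$, and $\hs{M^\pm}\le2\hs M$. If $I\subset I'$, then $\cW^{I'}\subset\cW^I$ and the two decompositions agree on $\cW^{I'}$. The range of $\Theta_b$ lies in $\cW^b$, and the two sums in \eqref{e:schur} are its $+$ and $-$ components.

The next lemma says that a boundary between the two pairings costs energy of order one. Its proof is the gap argument of \cite{FNW}.

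\begin{lemma}\label{l:gap}
For every interval $I$ and every $M$, we have $\hs{M-O_IM}^2\le C\sum_{b\subset I}d_b(M)^2$.
\end{lemma}

\begin{proof}
First, $\bigcap_{b\subset I}\cW^b=\cW^I$. Indeed, an element of the intersection has its factor at each site of $I$ in the direct sum $\cV_+\oplus\cV_-$. It therefore has a unique expansion indexed by sequences of signs, and only constant sequences can occur. For $|I|\le18$ the lemma now follows by finite dimensionality, since $1-O_b\le1-\Theta_b$.

By \eqref{e:angle}, $\|O_I-O_I^+-O_I^-\|\le q^{-|I|}$. If two subintervals $I',I''$ of $I$ share $k\ge5$ sites, multiplying out gives
\[
 \|O_{I'}O_{I''}-O_{I'\cup I''}\|\le6q^{-k}\le\tfrac14 .
\]
For $|I|>18$, cut $I$ into consecutive blocks $B_1,B_2,\dots$ of $5$ to $9$ sites, and let $h_i=1-O_{B_i\cup B_{i+1}}$. For any orthogonal projections $O,O'$, with $O\wedge O'$ the projection onto the intersection of their ranges, the complements $h,h'$ satisfy
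\[
 hh'+h'h\ge-\|OO'-O\wedge O'\|\,(h+h');
\]
see \cite[Lemma 6.3]{FNW}. Thus $h_ih_{i+1}+h_{i+1}h_i\ge-\frac14(h_i+h_{i+1})$. For $|i-i'|\ge2$ the projections $h_i$ and $h_{i'}$ commute, so their product is nonnegative. It follows that $(\sum_ih_i)^2\ge\frac12\sum_ih_i$. The kernel of $\sum_ih_i$ is $\cW^I$, so $1-O_I\le2\sum_ih_i$. Apply the case of short intervals to each $h_i$.
\end{proof}

Let $\mathsf A_b=\E_V\mathsf R_V$, an orthogonal projection on $\fK$ that commutes with $\Pi$. On functions of the charges it acts as $\frac12(1+\text{swap}_b)$. So on $\cD$ the operator $H=\sum_b(1-\mathsf A_b)$ is minus the generator of a symmetric simple exclusion process.

\begin{lemma}\label{l:loc}
If $\hs M\le1$, then for every bond $b$,
\begin{align}
 \big|\langle M,(\Gamma_b-\tfrac12Q_1^b\Pi)M\rangle\big|&\le C\cE(M)^{1/2}+C2^{-N},\label{e:loc1}\\
 \langle M,H\Pi M\rangle&\le C\cE(M)+CN4^{-N}.\label{e:loc2}
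\end{align}
\end{lemma}

\begin{proof}
Write $\Theta_bM=M_b^++M_b^-$ as in \eqref{e:schur}.

To prove \eqref{e:loc1}, let $\delta=\cE(M)^{1/2}+2^{-N}$, and write $O_IM=M^++M^-$ with $I$ the whole ring. Lemma~\ref{l:gap} gives $\hs{M-M^+-M^-}\le C\delta$. Since $M^++M^--\Theta_bM$ lies in $\cW^b$ and has norm at most $C\delta$, we also have $\hs{M^\pm-M_b^\pm}\le C\delta$. The map $\Gamma_b$ acts only on $b$. Applying \eqref{e:angle} to the other $N-2$ sites shows that $|\langle M^\pm,\Gamma_bM^\mp\rangle|\le C2^{-N}$. Therefore
\[
 \langle M,\Gamma_bM\rangle=\langle M_b^+,\Gamma_bM_b^+\rangle+\langle M_b^-,\Gamma_bM_b^-\rangle+O(\delta).
\]
The $v_{mm'}$ are mutually orthogonal projections. So the second term is a linear combination of the two-site traces
\[
 \Tr(v_{mm'}\Gamma_b)=\E_V\big[\Tr(Q^b_mJ_b)\Tr(J_bQ^b_{m'})\big]=0 .
\]
For the first term, $J_b$ commutes with each $Q^b_m$, and $\E_VJ_b^2=\frac12Q_1^b$ because $j_b^2=\frac14Q_1^b$ and $\E_V[V^*j_bV]=0$. Hence $\Gamma_bM_b^+=\frac12Q_1^bM_b^+$. Finally, $\Pi M^+=M^+$ and $\hs{\Pi M^-}\le C2^{-N}$ by \eqref{e:angle}, so $\hs{\Pi M-M_b^+}\le C\delta$. As $Q_1^b$ commutes with $\Pi$, this proves \eqref{e:loc1}.

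To prove \eqref{e:loc2}, consider the projection $\Lambda_b=\Pi(1-\mathsf A_b)$, so that $\langle M,H\Pi M\rangle=\sum_b\hs{\Lambda_bM}^2$. Note that $\Lambda_bM_b^+=0$. For $1\le\ell\le L=\lfloor N/2\rfloor$, let $I_\ell$ be the interval of $2\ell$ sites centered at $b$, and let $Y_\ell=(O_{I_\ell}M)^-$. Then $\hs{M_b^--Y_1}\le2d_b(M)$, and
\[
 Y_\ell-Y_{\ell+1}\in\cV_-^{I_\ell},\qquad\hs{Y_\ell-Y_{\ell+1}}\le2\hs{M-O_{I_{\ell+1}}M}.
\]
Telescoping, and using \eqref{e:angle} and Lemma~\ref{l:gap}, we obtain
\[
 \hs{\Lambda_bM}\le3d_b(M)+C\sum_{\ell<L}4^{-\ell}\Big(\sum_{b'\subset I_{\ell+1}}d_{b'}(M)^2\Big)^{1/2}+2\cdot4^{-L}.
\]
Square this, apply the Cauchy--Schwarz inequality in $\ell$, and sum over $b$.
\end{proof}

\subsection{Entropy production}

We will apply Lemma~\ref{l:loc} to functions of $\omega_t$. Their Dirichlet forms are controlled by entropy production, through an inequality of Stroock--Varopoulos type (compare \cite{OZ}). Let
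\[
 \psi(u)=\sqrt u\,\big(\log(e/u)\big)^{-3/4},\qquad\psi(0)=0 .
\]
The logarithmic factor removes the dependence on $N$ from the second bound below.

\begin{lemma}\label{l:ent}
For $\omega_t$ as in \eqref{e:omega},
\[
 \int_0^\infty\cE(\sqrt{\omega_t})\,dt\le\frac N2\log(2q),\qquad\int_0^\infty\cE(\psi(\omega_t))\,dt\le4 .
\]
\end{lemma}

\begin{proof}
Let $f,g$ be absolutely continuous on $[0,1]$ with $(g')^2\le f'$, and let $\Psi$ be a primitive of $f$. The Cauchy--Schwarz inequality gives $(g(u)-g(v))^2\le(u-v)(f(u)-f(v))$. Let $u_\alpha$ be the eigenvalues of $\omega_t$, and take matrix elements in an eigenbasis. Then
\begin{align*}
 -\frac d{dt}\Tr\Psi(\omega_t)&=\sum_b\langle f(\omega_t),(1-\Theta_b)\omega_t\rangle\\
 &=\frac12\sum_b\sum_{\alpha,\beta}\E_V|(\mathsf R_V)_{\alpha\beta}|^2\,(u_\alpha-u_\beta)\big(f(u_\alpha)-f(u_\beta)\big)\\
 &\ge\frac12\sum_b\sum_{\alpha,\beta}\E_V|(\mathsf R_V)_{\alpha\beta}|^2\big(g(u_\alpha)-g(u_\beta)\big)^2=\cE(g(\omega_t)).
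\end{align*}
For the first bound take $f(u)=\log(u+\varepsilon)$ and $g(u)=2\sqrt{u+\varepsilon}$, integrate over a finite time interval, and let $\varepsilon\to0$. The von Neumann entropy of $\omega_t$ lies between $0$ and $\log\dim\fK=2N\log(2q)$, which gives the claim. For the second take $g=\psi$ and $f(u)=4(\log(e/u))^{-1/2}$. Then $(\psi')^2\le2u^{-1}(\log(e/u))^{-3/2}=f'$. Choosing $\Psi(0)=0$ gives $0\le\Psi(u)\le4u$, so $0\le\Tr\Psi(\omega_t)\le4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:scr}]
By polarization it suffices to treat $Y=X^*$ with $\|X\|_2=1$. The integrand is then the left side of \eqref{e:loc1} for $M=\sqrt{\omega_{N^2s}}$. By Lemma~\ref{l:ent}, $\int_0^1\cE(\sqrt{\omega_{N^2s}})\,ds\le C/N$, and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsection{Slow modes}

Let $\cS_E\subset\cD$ be the spectral subspace of $H$ for the eigenvalues in $[0,E/N^2]$.

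\begin{lemma}\label{l:slow}
Let $E\ge2$.
\begin{enumerate}
\item[(a)] We have $\log\dim\cS_E\le C\sqrt E\log E$, with $C$ independent of $E$ and $N$.
\item[(b)] For every $\delta>0$ there is $R$ such that, for all large $N$, every $f\in\cS_E$ satisfies $\|f-\Pi_Rf\|_2\le\delta\|f\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We recall the spectrum of the Bernoulli--Laplace model \cite{DS}. The functions on $\Omega$ decompose orthogonally into permutation-invariant spaces $\mathcal Y_d$, $0\le d\le K\wedge(N-K)$. The space $\mathcal Y_d$ consists of polynomials of degree $d$ in $\eta$, and $\sum_{x<y}(1-\text{swap}_{xy})$ acts on it as $d(N-d+1)\ge dN/2$.

A transposition is a product of adjacent ones along the path $0,\dots,N-1$, each used at most twice. Hence $\|f-\text{swap}_{xy}f\|_2^2\le16N\langle f,Hf\rangle$, and $H\ge d/(8N^2)$ on $\mathcal Y_d$. Since $H$ preserves each $\mathcal Y_d$, the elements of $\cS_E$ have degree at most $8E$. The same argument shows that the process on a segment of $L$ sites has spectral gap at least $1/(8L^2)$, for any number of particles.

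For $r\le N$, divide the ring into the blocks $\{x:(i-1)/r\le x/N<i/r\}$, $1\le i\le r$. Let $\bar f$ be the conditional expectation of $f\in\cS_E$ given the $r$ block charges. It is a polynomial of degree at most $8E$ in these charges. Conditionally on them the blocks are independent, so tensorization of the spectral gap gives
\begin{equation}\label{e:block}
 \|f-\bar f\|_2^2\le8(2N/r)^2\langle f,Hf\rangle\le32Er^{-2}\|f\|_2^2 .
\end{equation}

For (a) take $r=\lceil8\sqrt E\rceil$. If $r\le N$, then $f\mapsto\bar f$ is injective on $\cS_E$ by \eqref{e:block}, so $\dim\cS_E\le(8E+1)^r$. If $r>N$, then $\dim\cS_E\le2^N\le2^r$.

For (b) fix $r$ with $32Er^{-2}\le\delta^2/4$. Then $\bar f$ is a polynomial of degree at most $8E$ in the fields $\Xi_0(h_i)$, $i<r$, where $h_i=\one_{[(i-1)/r,\,i/r)}-1/r$. These functions are linearly independent, so by the static CLT the Gram matrix of the monomials has an invertible limit. For large $N$ the coefficients of $\bar f$ are therefore at most $C(E,r)\|f\|_2$. Replace each $h_i$ by a trigonometric polynomial with mean zero that is sufficiently close to it in $L^2$. By the static CLT again, this changes $\bar f$ by at most $\frac\delta2\|f\|_2$ for large $N$. The result lies in the range of $\Pi_R$ for some $R$ independent of $f$ and $N$.
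\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:reg}]
We may assume $\|X\|_2=1$. Let $Z_E$ be the orthogonal projection of $\fK$ onto $\cS_{2E}\ominus\cS_E$, and let $\theta=(E\dim\cS_{2E})^{-1}$. The eigenvalues of $\omega_t$ that are at most $\theta$ contribute at most $1/E$ to $\Tr(\omega_tZ_E)$. By Lemma~\ref{l:slow}(a), an eigenvalue $u>\theta$ satisfies
\[
 u\le\big(\log(e/\theta)\big)^{3/2}\psi(u)^2\le CE^{4/5}\psi(u)^2 .
\]
Moreover $Z_E\le N^2E^{-1}H\Pi$. Applying \eqref{e:loc2} to $M=\psi(\omega_t)$ yields
\[
 \E\|Z_EX_t\|_2^2=\Tr(\omega_tZ_E)\le E^{-1}+CE^{-1/5}N^2\big(\cE(\psi(\omega_t))+N4^{-N}\big).
\]
By Lemma~\ref{l:ent}, $\int_0^1\E\|Z_EX_{N^2s}\|_2^2\,ds\le CE^{-1/5}$. Summing over $E,2E,4E,\dots$ gives a bound of the same form for the component of $\Pi X_{N^2s}$ orthogonal to $\cS_E$. Lemma~\ref{l:slow}(b) handles the component in $\cS_E$. Thus $\limsup_N\varepsilon_{N,R}\le CE^{-1/5}+2\delta^2$ for all large $R$, where $E$ and $\delta$ are arbitrary.
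\end{proof}

\section{Identification of the moments, proof of Proposition \ref{p:lim}}\label{s:lim}

We first evaluate the bracket in \eqref{e:ito}. The following is the microscopic form of the It\^o rule in \eqref{e:formal}.

\begin{lemma}\label{l:key}
Fix words $v,v'$, modes $k,l$ and times $s_1<s_2$, and put $c=2\chi\lambda_k\one_{\{k=l\}}$. Then
\[
 \lim_{R\to\infty}\limsup_{N\to\infty}\E\,\Big|\int_{s_1}^{s_2}\tau\Big(\xi[v'^s]\,\big(\Gamma^s_{kl}-c\,\Pi_R^s\big)\xi[v^s]\Big)\,ds\Big|=0 .
\]
\end{lemma}

\begin{proof}
Divide $[s_1,s_2]$ into intervals $[r_i,r_{i+1}]$ of equal length $\delta\le1$. Let $\zeta_i$ be the integral over the $i$-th interval, with the words frozen at $v^{r_i}$ and $v'^{r_i}$ but the maps still taken at time $s$. These maps are bounded on $L^2(\tau)$ uniformly in $N$ and $R$. So $|\zeta_i|\le C\delta$, and by Corollary~\ref{c:cont} the integral in the lemma differs from $\sum_i\zeta_i$ by at most $C\delta^{1/6}$ in mean.

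Condition on the $\sigma$-field $\mathcal F_i$ generated by the circuit up to time $N^2r_i$. With $U=U_{N^2r_i}$, the operators $X=U\xi[v^{r_i}]U^*$ and $Y=U\xi[v'^{r_i}]U^*$ are then fixed, and $\|X\|_4,\|Y\|_4\le C$. The integrand of $\zeta_i$ is $\tau(Y_t(\Gamma_{kl}-c\Pi_R)X_t)$, where $t=N^2(s-r_i)$ and the evolution uses the subsequent gates. By Proposition~\ref{p:scr}, we may replace $\Gamma_{kl}$ by $c_N\Pi$ in $\E[\zeta_i|\mathcal F_i]$ at a cost $CN^{-1/2}$, where
\[
 c_N=\frac1{2N}\sum_b\nabla_be_k\,\nabla_be_l\,Q_1^b\in\cD .
\]
We have $N^{-1}\sum_b\nabla_be_k\nabla_be_l=2\lambda_k^N\one_{\{k=l\}}$ and $\tau(Q_1^b)\to2\chi$, and the covariance of $Q_1^b$ and $Q_1^{b'}$ is $O(1/N)$ for disjoint bonds. Hence $\|c_N-c\|_2\to0$. As $\Pi$ is a trace-preserving conditional expectation, it contracts $\|\cdot\|_4$, and so $|\tau(Y_t(c_N-c)\Pi X_t)|\le C\|c_N-c\|_2$. Replacing $\Pi$ by $\Pi_R$ as well, we obtain
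\[
 \big|\E[\zeta_i|\mathcal F_i]\big|\le C\big(N^{-1/2}+\|c_N-c\|_2+\varepsilon_{N,R}^{1/2}\big).
\]
The variables $\zeta_i-\E[\zeta_i|\mathcal F_i]$ are martingale differences, so their sum has mean square at most $C\delta$. By Proposition~\ref{p:reg}, the double limit in the statement, taken as an upper limit, is at most $C\delta^{1/6}+C\delta^{1/2}$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lim}]
We use induction on the length $n$ of $w$. The case $n=0$ is the static CLT. Assume the claim for all shorter words.

Let $v$ be a shorter word with all times at most $s$, and let $G'$ be a polynomial. For all $R$ large enough in terms of $G'$ and of the length and modes of $v$,
\begin{equation}\label{e:proj}
 \big\|\Pi_R^s\big(\xi[v]\,G'(\xi(s))\big)-(F_s(v)G')(\xi(s))\big\|_2\longrightarrow0\quad\text{in probability.}
\end{equation}
Indeed, both terms lie in the range of $\Pi_R^s$. By the induction hypothesis and the static CLT, their inner products with each monomial spanning this range have the same limit. The Gram matrix of these monomials has an invertible limit, and \eqref{e:proj} follows.

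Fix $d$, and let $\mathcal P$ be the space of polynomials of degree at most $d$ in $y_k$, $0<|k|\le d$. This space is preserved by $\cL$. For $G\in\mathcal P$ and $s\le S$, set
\[
 a_G(s)=\tau\big(\xi[w^s]\,G(\xi(s))\big),\qquad\alpha_G(s)=\gamma\big(F_s(w^s)\,G\big).
\]
For a monomial $G$, append its letters to $w$, all with time $S$. Apply \eqref{e:ito} to this longer word up to a time $S'\le S$. The active set is piecewise constant, so Lemma~\ref{l:key} allows us to replace each $\Gamma^s_{k_ik_j}$ by $2\chi\lambda_{k_i}\one_{\{k_i=k_j\}}\Pi_R^s$. The error vanishes in mean as $N\to\infty$ and then $R\to\infty$. For fixed large $R$, we examine the three kinds of pairs with equal modes.

\emph{Both letters belong to $G$.} The operator between them is a monomial in $\xi(s)$, which $\Pi_R^s$ leaves unchanged. Together with the drift of the letters of $G$, these pairs contribute exactly $a_{\cL G}(s)$.

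\emph{Both letters belong to $w$.} By \eqref{e:proj}, we may replace $\Pi_R^s\xi[w^s_{ij}]$ by $F_s(w^s_{ij})(\xi(s))$. What then precedes $G$ is a combination of words of length at most $n-2$. By the induction hypothesis, the pair contributes
\[
 2\chi\lambda_{k_i}\,\gamma\big(F_s(w^s_{<i}F_s(w^s_{ij})w^s_{>j})\,G\big)+o(1).
\]

\emph{The letter $i$ belongs to $w$ and the other to $G$.} Write $G=G'y_{k_i}G''$ accordingly. The operator between the two letters is $\xi[w^s_{>i}]G'(\xi(s))$. By \eqref{e:proj} and the induction hypothesis for $w^s_{<i}$, the pair contributes $2\chi\lambda_{k_i}\gamma(F_s(w^s_{<i})F_s(w^s_{>i})G'G'')+o(1)$. Summing over the letters of $G$ turns $G'G''$ into $\partial_{k_i}G$. Gaussian integration by parts then gives
\[
 2\lambda_{k_i}\,\gamma\Big(G\,(y_{k_i}-\chi\partial_{k_i})\big(F_s(w^s_{<i})F_s(w^s_{>i})\big)\Big)+o(1).
\]

These errors are uniformly bounded and tend to zero in probability for each $s$, so they may be integrated. The limits do not depend on $R$ once it is large. We conclude that
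\[
 a_G(S')=a_G(0)+\int_0^{S'}\Big(a_{\cL G}(s)-\sum_{i\in A_s}\lambda_{k_i}a_G(s)+\gamma(\sigma_sG)\Big)ds+o(1),
\]
where the error tends to zero in mean and $\sigma_s$ is the source in \eqref{e:ode}. Since $\cL$ is symmetric with respect to $\gamma$, the functions $\alpha_G$ satisfy the same equation with no error. The static CLT gives $a_G(0)\to\alpha_G(0)$.

Let $\Delta(s)$ be the maximum of $\limsup_N\E|a_G(s)-\alpha_G(s)|$ over the monomials $G\in\mathcal P$. This function is bounded, by \eqref{e:Lp}, and Fatou's lemma gives $\Delta(S')\le C\int_0^{S'}\Delta(s)\,ds$. By Gr\"onwall's inequality $\Delta(S)=0$. As $d$ was arbitrary, the induction is complete.
\end{proof}

\section{Remarks on other circuits and observables}\label{s:rem}

By the static CLT and H\"older's inequality, Theorems~\ref{t:main} and \ref{t:comm} extend by approximation to all Riemann integrable test functions with mean zero. They therefore cover the charge contained in an arc of the ring.

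Each restriction on the model enters at a specific point. The assumption $q\ge2$ makes the two pairings distinguishable on every site, as in \eqref{e:angle}. Continuous time is used in Proposition~\ref{p:micro} and Lemma~\ref{l:ent}. Dimension one is used in Proposition~\ref{p:scr}, where an entropy of order $N$ is spent over a time of order $N^2$. In dimension $d$ the corresponding ratio is $N^{d-2}$, which is not small for $d\ge2$.

\begin{question}
Does Theorem~\ref{t:main} hold for $q=1$, for the brickwork arrangement of the gates, or in higher dimensions?
\end{question}

Our results concern densities averaged on the hydrodynamic scale. For single-site charges, the tail predicted in \cite{KVH,RPK} has size $t^{-1/2}$. At diffusive times this is of order $1/N$, which is smaller than the error in Proposition~\ref{p:scr}, and we do not prove it.

\begin{question}
Can the entropy bounds of Section~\ref{s:rep} be localized so as to give this single-site tail at fixed $q$?
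\end{question}

\end{document}
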